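\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\pa}{\partial}
\title{On the Classification of Integrable Doebner--Goldin Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine all Doebner--Goldin equations in 1+1 dimensions that admit
generalized symmetries of arbitrarily high order. They form seven
sub-families. Three are known: the locally linearizable equations and the two
sub-families integrated by Nattermann and Zhdanov. The other four have no
exceptional Lie symmetries. Two of them reduce to linear equations for every
potential, and two possess Lax pairs. No equation outside the list has such
symmetries, whatever the potential. The symmetries are not assumed to be
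polynomial, autonomous or non-degenerate. We also construct global square
integrable solutions, among them multi-soliton wave functions.
\end{abstract}

\section{Introduction}

The representation theory of the algebra of functions and vector fields on
configuration space led Doebner and Goldin to a family of nonlinear
Schr\"odinger equations \cite{DG}. In one spatial dimension the
Doebner--Goldin (DG) equation is
\[
 i\psi_t=i\sum_{j=1}^2\nu_jR_j\psi+\sum_{j=1}^5\mu_jR_j\psi+\mu_0V\psi,
 \qquad \nu_1\ne0,
\]
where $\rho=|\psi|^2$, $J=\operatorname{Im}(\bar\psi\psi_x)$ and
\[
 R_1=\frac{J_x}{\rho},\quad R_2=\frac{\rho_{xx}}{\rho},\quad
 R_3=\frac{J^2}{\rho^2},\quad R_4=\frac{J\rho_x}{\rho^2},\quad
 R_5=\frac{\rho_x^2}{\rho^2}.
\]
A nonlinear gauge transformation brings every such equation to the gauge
$\nu_1=-1$, $\nu_2=0$ \cite{Nat,NZ}, which we use throughout. With
$\psi=\exp\{(\sigma+i\theta)/2\}$ the equation becomes
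\begin{equation}\label{dg}
\begin{aligned}
 \sigma_t&=-\theta_{xx}-\sigma_x\theta_x,\\
 \theta_t&=-\mu_1\theta_{xx}-2\mu_2\sigma_{xx}-\tfrac12\mu_3\theta_x^2
 -(\mu_1+\mu_4)\sigma_x\theta_x-2(\mu_2+\mu_5)\sigma_x^2-2\mu_0V.
\end{aligned}
\end{equation}

The Lie symmetries of the free equation were classified in \cite{Nat}. One
sub-family, called $F_0$ below, is locally equivalent to a linear
Schr\"odinger equation or to a pair of heat equations \cite{AS,Nat}.
Nattermann and Zhdanov \cite{NZ} integrated two further sub-families, $F_1$
and $F_2$, and concluded that all DG-equations with exceptional Lie symmetries
are integrable. Their method does not decide whether other DG-equations are
integrable. We settle this question for the symmetry criterion of
integrability.

Write (\ref{dg}) as $w_t=K$, $w=(\sigma,\theta)$, and let $L=K_*$ be the
Fr\'echet derivative of $K$. A \emph{symmetry} of order $N$ is a smooth vector
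function $G(x,t,w,w_x,\dots,\pa_x^Nw)$, defined on some open set and depending
on $\pa_x^Nw$, such that $D_tG=LG$. The equations singled out by our analysis
are
\[
\begin{array}{c|ccccc}
 &\mu_1&\mu_2&\mu_3&\mu_4&\mu_5\\ \hline
 F_0&0&\ne0&1&0&-\mu_2/2\\
 F_1&0&0&\text{arbitrary}&0&0\\
 F_2&\ne0&0&2&-\mu_1&0\\
 F_3&\ne0&0&0&0&0\\
 F_4&\ne0&-\mu_1^2/8&1&-\mu_1&3\mu_1^2/16\\
 F_5&0&\ne0&3&0&-3\mu_2/2\\
 F_6&0&\ne0&-1&0&-3\mu_2/2
\end{array}
\]

\medskip\noindent\textbf{Theorem.} \emph{
(a) If system (\ref{dg}) has symmetries of arbitrarily high order for some
smooth potential $V(x,t)$, then it belongs to one of $F_0,\dots,F_6$.}

\emph{(b) For $V=0$ every equation of $F_0,\dots,F_6$ has symmetries of
arbitrarily high order.}
\medskip

The families $F_3$ and $F_4$ will be linearized for an arbitrary potential,
and $F_5$, $F_6$ will be given Lax pairs. In the notation of \cite{Nat}, the
maximal Lie algebras of these four families are $sym_4$, $sym_1$, $sym_0$ and
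$sym_0$. In particular, $F_5$ and $F_6$ have only the Lie symmetries of the
generic DG-equation.

Two-component systems of second order have been classified in several
settings. Mikhailov, Shabat and Yamilov \cite{MSY} treated systems with an
invertible leading matrix and higher conservation laws. Sokolov and Wolf
\cite{SoW} treated quasilinear systems with opposite eigenvalues, and Sanders
and Wang \cite{SaW} polynomial systems with a diagonal invertible leading
matrix. For a zero eigenvalue or a Jordan block, systems with polynomial
symmetries of prescribed low order were listed in \cite{Fou,TT}. The cases with
distinct non-zero eigenvalues below overlap with these works, and the systems
to which $F_5$ and $F_6$ reduce are classical. The Theorem does not follow from
these lists, however. The eigenvalues of the leading matrix of (\ref{dg}) are
the roots $\lambda_1,\lambda_2$ of
\begin{equation}\label{ev}
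 \lambda^2+\mu_1\lambda-2\mu_2=0,
\end{equation}
so they may vanish or coincide. Moreover, triangular systems and
non-polynomial symmetries have to be admitted in order to include $F_1$ and
$F_2$. To our knowledge, $F_3,\dots,F_6$ have not been identified as integrable
DG-equations before.

Section \ref{s2} derives three necessary conditions, and section \ref{s3} uses
them to prove part (a). In section \ref{s4} we integrate the new families and
prove part (b). Section \ref{s5} contains square integrable solutions.

\section{Integrability conditions}\label{s2}

All computations in this section and the next are local, and functions may be
complex valued. We write $f\equiv h$ if $f-h$ is a total $x$-derivative, and
call $f$ conserved if $D_tf\equiv0$. Functions of $(x,t)$ alone are
$\equiv0$. If a function of $x,t,w_x,w_{xx}$ is $\equiv0$, it is affine in
$w_{xx}$.

Fix a sequence of symmetries whose orders tend to infinity. ``Bounded'' means
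bounded along this sequence, and $\simeq$ denotes equality up to terms of
bounded order.

\subsection{Formal diagonalization}\label{s21}

We use the method of \cite{MSY,MSS}; see \cite{HS} for an extension to
degenerate leading matrices. Operators are formal series in decreasing integer
or half-integer powers of $\pa=D_x$.

Linearizing $D_tG=LG$ shows that $D_tG_*-[L,G_*]$ has order at most one. For an
invertible matrix series $E$ independent of $G$ put
\[
 X=E^{-1}G_*E,\qquad \tilde L=E^{-1}(LE-D_tE).
\]
Then $D_tX\simeq[\tilde L,X]$.

Suppose that, possibly after such a transformation, the entries $L_{jk}$ of $L$
have order at most two, $L_{11}-L_{22}$ has order $d\ge3/2$ with non-vanishing
leading coefficient, and $L_{12},L_{21}$ have order less than $d$. A commutator
with $L_{jj}$ raises the order by at most one. Hence the leading term of
$D_tY+YL_{11}-L_{22}Y$ is the product of the leading terms of $L_{11}-L_{22}$
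and $Y$. It follows that
\[
 D_tT+T(L_{11}+L_{12}T)=L_{21}+L_{22}T
\]
has a unique solution $T$ of negative order. Let $S$ solve the same equation
with the indices interchanged. Then
\[
 E=\begin{pmatrix}1&S\\T&1\end{pmatrix},\qquad
 \tilde L=\diag(L_1,L_2)=\diag(L_{11}+L_{12}T,\;L_{22}+L_{21}S).
\]
By the same remark on leading terms, the off-diagonal entries of $X$ have
bounded order. Its diagonal entries $G_1,G_2$ satisfy
\begin{equation}\label{gi}
 D_tG_j\simeq[L_j,G_j].
\end{equation}
After shrinking the domains and passing to a subsequence, the order of each
$G_j$ is either bounded or tends to infinity. In the latter case we call the
branch $j$ \emph{active}, and we may assume that the leading coefficient of
$G_j$ does not vanish. At least one branch is active.

For an active branch let $\Lambda$ be a root of $G_j$ of order one. It
satisfies $D_t\Lambda=[L_j,\Lambda]$ up to terms whose order tends to
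$-\infty$. The residue (the coefficient of $\pa^{-1}$) of a commutator is a
total derivative, also when half-integer powers occur. Therefore
$\res\Lambda^\nu$ is conserved for any fixed $\nu\in\frac12\mathbb Z$, once the
order of $G_j$ is large enough.

\subsection{Conserved densities}\label{s22}

Let $\delta=\lambda_1-\lambda_2\ne0$. Put $\sigma=p+q$,
$\theta=-\lambda_1p-\lambda_2q$, $u=p_x$, $v=q_x$. Up to multiples of $V$,
system (\ref{dg}) takes the form
\begin{equation}\label{pq}
\begin{aligned}
 p_t&=\lambda_1p_{xx}+P,& P&=a_1u^2+2b_1uv+c_1v^2,\\
 q_t&=\lambda_2q_{xx}+Q,& Q&=a_2u^2+2b_2uv+c_2v^2.
\end{aligned}
\end{equation}
The first equation of (\ref{dg}) says that $P+Q=(u+v)(\lambda_1u+\lambda_2v)$,
that is,
\begin{equation}\label{sum}
 a_1+a_2=\lambda_1,\qquad 2(b_1+b_2)=\lambda_1+\lambda_2,\qquad
 c_1+c_2=\lambda_2.
\end{equation}
The diagonalization gives
\begin{equation}\label{TS}
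 T=\frac{Q_u}{\delta}\pa^{-1}+\dots,\quad
 S=-\frac{P_v}{\delta}\pa^{-1}+\dots,\quad
 L_1=\lambda_1\pa^2+P_u\pa+\frac{P_vQ_u}{\delta}+\dots
\end{equation}

Let $\lambda_1\ne0$. The further transformation by the factor
$\exp\{-(a_1p+b_1q)/\lambda_1\}$ turns $L_1$ into
$\lambda_1\pa^2+U+O(\pa^{-1})$. Up to a function of $(x,t)$,
\[
 U=\frac{P_vQ_u}{\delta}+\frac{a_1P+b_1Q-(a_1u+b_1v)^2-\delta b_1v_x}{\lambda_1}
  =\frac{Au^2+2Buv+Cv^2}{\lambda_1\delta}-\frac{\delta b_1}{\lambda_1}v_x,
\]
where
\begin{equation}\label{ABC}
\begin{aligned}
 A&=(5\lambda_1-\lambda_2)a_2b_1,\qquad
 B=(3\lambda_1-\lambda_2)b_1b_2+2\lambda_1a_2c_1,\\
 C&=4\lambda_1b_2c_1+\delta(a_1c_1+b_1c_2-b_1^2).
\end{aligned}
\end{equation}
The corresponding formulae for the second branch follow from the exchange
$\lambda_1\leftrightarrow\lambda_2$, $a_1\leftrightarrow c_2$,
$b_1\leftrightarrow b_2$, $c_1\leftrightarrow a_2$, $u\leftrightarrow v$.

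Suppose the first branch is active. Divide $D_t$ by $\lambda_1$, so that
$\lambda_1=1$, and write $\Lambda=g\pa+g_0+g_1\pa^{-1}+\dots$ The three highest
terms of $D_t\Lambda=[L_1,\Lambda]$ give
\[
 D_xg=0,\qquad 2D_xg_0=D_tg,\qquad 2D_xg_1=gD_xU+D_tg_0-D_x^2g_0.
\]
Thus $g=g(t)$, $g_0=g_0(x,t)$, and $g_1=gU/2$ up to a function of $(x,t)$. If
$L_1$ is exactly $\pa^2+U$, the next two terms give
\[
 2D_xg_2=D_tg_1-D_x^2g_1,\qquad 2D_xg_3=D_tg_2-D_x^2g_2-g_1D_xU.
\]
Give $\pa_x^kw$ the weight $k$ and functions of $(x,t)$ the weight zero. By
these relations $g_k$ is a polynomial in $w,w_x,\dots$ of weight at most $k+1$.
Terms that contain $V$, $g_0$, derivatives of $g$ or integration constants have
lower weight. So the parts of highest weight can be computed for $V=0$, with
$g$ treated as a constant. For these parts
\[
 \res\Lambda=\tfrac12gU,\qquad
 \res\Lambda^3\equiv3g^2g_3+3gg_1^2\equiv\tfrac38g^3
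 \bigl(U^2+D_x^{-2}D_t^2U\bigr),
\]
and both are conserved by the free equation.

Finally, for $V=0$,
\[
 D_t(Au^2+2Buv+Cv^2)\equiv-2(Au_x+Bv_x)(\lambda_1u_x+P)
 -2(Bu_x+Cv_x)(\lambda_2v_x+Q).
\]
This is $\equiv0$ only if its part quadratic in $u_x,v_x$ vanishes and the rest
is exact. We have obtained two conditions.

\medskip\noindent\textbf{Condition 1.} \emph{If $\lambda_1\ne0$ and the first
branch is active, then}
\[
 A=0,\quad(\lambda_1+\lambda_2)B=0,\quad\lambda_2C=0,\quad B(Q_v-P_u)=CQ_u.
\]

\noindent\textbf{Condition 2.} \emph{If in addition $\lambda_1=1$ and $Q_u=0$,
then $U^2+D_x^{-2}D_t^2U$ is conserved by the free equation.}
\medskip

Indeed, $Q_u=0$ gives $T=0$, so that $L_1$ is exactly $\pa^2+U$. In this case,
with $\lambda_2=\lambda$, formulae (\ref{sum}) and (\ref{ABC}) yield
\begin{equation}\label{Utri}
 U=-\tfrac12(1-\lambda^2)v_x-\tfrac14(1-\lambda)(2c_2+1-\lambda)v^2.
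\end{equation}

\subsection{Resonances}\label{s23}

Conditions 1 and 2 say nothing about a branch with eigenvalue zero, and they do
not link the two branches. For this we need a third condition. It is a version
of the three-wave resonance argument of \cite{ZS} and of the symbolic method
used in \cite{SaW}, arranged so that it applies to non-polynomial symmetries.

Let $\lambda_1\ne\lambda_2$. Fix $j,k\in\{1,2\}$ such that neither of the
polynomials
\[
 \Delta_l=\lambda_j\xi^2+\lambda_k\eta^2-\lambda_l(\xi+\eta)^2,\qquad l=1,2,
\]
is identically zero. Consider formal series $f(\xi,\eta)$ whose terms are
homogeneous rational functions of decreasing degree, with functions of
$x,t,w,w_x,\dots$ as coefficients. They are symbols of bilinear operators. An
operator $M$ acts on $f$ from the left through $\pa=D_x+\xi+\eta$. A scalar
operator with symbol $M(\xi)$ also acts from the right in either argument:
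\[
 f\circ_1M=\sum_{n\ge0}\frac1{n!}\,\pa_\xi^nf\;D_x^nM(\xi),\qquad
 f\circ_2M=\sum_{n\ge0}\frac1{n!}\,\pa_\eta^nf\;D_x^nM(\eta).
\]
These three actions commute with one another. Put
\[
 \nabla f=D_tf+f\circ_1L_j+f\circ_2L_k .
\]
The leading part of $\nabla-L_l$ is multiplication by $\Delta_l$. So this
operator is invertible and raises the degree by exactly two.

Let ${\bf a}(\xi)$ and ${\bf b}(\eta)$ be the symbols of the $j$-th and $k$-th
columns of $E$. They solve the linearized equation in the sense that
$D_t{\bf a}+{\bf a}\circ_1L_j=L{\bf a}$ and
$D_t{\bf b}+{\bf b}\circ_2L_k=L{\bf b}$. Denote second Fr\'echet derivatives by
double primes, and define $\Gamma$ and $Z$ by
\[
 \Gamma=E^{-1}K''({\bf a},{\bf b}),\qquad(\nabla-L_l)Z_l=\Gamma_l,\quad l=1,2.
\]
Then ${\bf c}=EZ$ solves $(\nabla-L){\bf c}=K''({\bf a},{\bf b})$. The part of
degree two of $\Gamma_l$ is $2a_l\xi\eta$, $2b_l\xi\eta$ or $2c_l\xi\eta$ for
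$(j,k)=(1,1)$, $(1,2)$ or $(2,2)$, respectively.

Differentiate $D_tG=LG$ twice in the directions ${\bf a},{\bf b}$, differentiate
it once in the direction ${\bf c}$, and add the results. Since $K$ is
quadratic, we get
\[
 (\nabla-L)\bigl[G_*{\bf c}+G''({\bf a},{\bf b})\bigr]
 =K''(G_*{\bf a},{\bf b})+K''({\bf a},G_*{\bf b})+K''(G,{\bf c}).
\]
The last term has bounded degree, while $G_*{\bf a}\simeq{\bf a}\circ_1G_j$ and
$G_*{\bf b}\simeq{\bf b}\circ_2G_k$. By (\ref{gi}), the series
${\bf c}\circ_1G_j+{\bf c}\circ_2G_k$ satisfies the same equation up to terms of
bounded degree. Hence
\[
 G_*{\bf c}+G''({\bf a},{\bf b})\simeq{\bf c}\circ_1G_j+{\bf c}\circ_2G_k.
\]
Now apply $E^{-1}$. Because $G''$ is a bidifferential operator, the terms of
$E^{-1}G''({\bf a},{\bf b})$ can have poles only where $\xi\eta(\xi+\eta)=0$.
This proves the following.

\medskip\noindent\textbf{Condition 3.} \emph{Let $\Pi=(\xi:\eta)$ be a zero of
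$\Delta_l$ with $\xi\eta(\xi+\eta)\ne0$. Then all terms of
\begin{equation}\label{R}
 R=G_lZ_l-Z_l\circ_1G_j-Z_l\circ_2G_k
\end{equation}
above a bounded degree are regular at $\Pi$. In particular, if exactly one of
the three indices $j,k,l$, counted with multiplicity, labels an active branch,
then the leading term of $\Gamma_l$ vanishes at $\Pi$.}
\medskip

For the last statement, note that the leading term of $R$ is then that of
$\Gamma_l/\Delta_l$ multiplied by a non-zero function and a high power of
$\xi$, $\eta$ or $\xi+\eta$. We refer to Condition 3 by the triple $(j,k,l)$.

\section{Classification of DG-equations}\label{s3}

We distinguish four cases according to the roots of (\ref{ev}).

\subsection*{Case 1. Distinct non-zero eigenvalues}

We may assume that the first branch is active and that $\lambda_1=1$,
$\lambda_2=\lambda\ne0,1$.

\paragraph{Sub-case 1.1. $\lambda\ne-1$.}
Condition 1 gives $A=B=C=0$. The equalities $b_2=c_1=0$ cannot hold together,
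since by (\ref{sum}) they would give
\begin{equation}\label{Cne}
 C=\delta b_1(\lambda-b_1)=-\tfrac14(1-\lambda)^2(1+\lambda)\ne0.
\end{equation}
For the triple $(2,2,1)$ the zeros of
$\Delta_1=\lambda(\xi^2+\eta^2)-(\xi+\eta)^2$ satisfy
$\xi\eta(\xi+\eta)\ne0$. For $(1,2,2)$ the same is true of the zero
$(2\lambda:1-\lambda)$ of $\Delta_2$. If the second branch were not active,
Condition 3 would therefore give $c_1=b_2=0$. So both branches are active.

The equations $B=0$ for the two branches are linear in $b_1b_2$ and $a_2c_1$,
with determinant $2(1-\lambda^2)\ne0$. Hence $b_1b_2=a_2c_1=0$. Exchanging the
branches if necessary, we may assume $b_2=0$. Then $c_1\ne0$ by (\ref{Cne}), so
$a_2=0$ and $Q_u=0$.

In (\ref{Utri}) the equation $C=0$ gives $2c_2=\lambda-1$ and $U=\epsilon
q_{xx}$ with $\epsilon=-(1-\lambda^2)/2\ne0$. Since
$q_{tt}\equiv2c_2\lambda vv_{xx}\equiv\lambda(1-\lambda)v_x^2$, the density of
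Condition 2 is
\[
 \epsilon^2v_x^2+\epsilon q_{tt}\equiv-\tfrac12\epsilon(1-\lambda)^2v_x^2.
\]
It is not conserved, because $D_tv_x^2\equiv-2\lambda v_{xx}^2$ plus cubic
terms. This sub-case is empty.

\paragraph{Sub-case 1.2. $\lambda=-1$, that is, $\mu_1=0$.}
Here $b_2=-b_1$, and Condition 1 reads
\[
 a_2b_1=0,\qquad C=0,\qquad B(P_u-Q_v)=0,\qquad B=2a_2c_1-4b_1^2.
\]
If $P_u=Q_v$, then $a_1=-b_1$ and $a_2=1+b_1$, so $b_1=-1$ or $b_1=0$. With
$c_2=b_1$ this gives the two systems
\begin{align}
 P&=u^2-2uv,& Q&=2uv-v^2,\label{levi}\\
 P&=-v^2,& Q&=u^2.\label{bous}
\end{align}

If $P_u\ne Q_v$, then $B=0$ and $2b_1^3=a_2b_1c_1=0$. So $b_1=0$, and $B=C=0$
become $a_2c_1=a_1c_1=0$. Hence $c_1=0$, $P=a_1u^2$ and $Q=a_2u^2-v^2$.

Suppose $a_2\ne0$. The constant $C$ of the second branch equals $2a_2$, so that
branch is not active. Apply Condition 3 to $(1,1,2)$, where
$\Delta_2=2(\xi^2+\xi\eta+\eta^2)$. If $G_1=g\pa^N+\dots$, the leading term of
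$R$ is $-2ga_2\xi\eta(\xi^N+\eta^N)/\Delta_2$. It has a pole at
$\eta=e^{2\pi i/3}\xi$ for every $N$, a contradiction. Thus
\begin{equation}\label{lin}
 P=u^2,\qquad Q=-v^2.
\end{equation}

To return to the original variables, use $\lambda_1^2=2\mu_2$, $u+v=\sigma_x$,
$u-v=-\theta_x/\lambda_1$ and $\theta_t=-2\mu_2(\sigma_{xx}+P-Q)$. Then
(\ref{levi}), (\ref{bous}) and (\ref{lin}) become $F_5$, $F_6$ and $F_0$.

\subsection*{Case 2. One zero eigenvalue}

Now $\mu_2=0$ and $\mu_1\ne0$. We normalize $\lambda_1=1$, $\lambda_2=0$, so
that $b_1+b_2=\frac12$ and $c_1+c_2=0$. In the original variables, the system
with $Q=uv$ is $F_2$ and the system with $Q=0$ is $F_3$.

\paragraph{Sub-case 2.1. The first branch is not active.}
Then the second branch is active. Condition 3 for $(1,1,2)$ at $\eta=i\xi$
gives $a_2=0$. For $(1,2,1)$ we have $\Delta_1=-\eta(2\xi+\eta)$ and
$\Delta_2=\xi^2$, and the zero $\eta=-2\xi$ gives $b_1=0$. Hence $a_1=1$,
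$b_2=\frac12$, $P_v=2c_1v$ and $Q_u=v$. By (\ref{TS}), the part of degree one
of $\Gamma_1$ for this triple is
\[
 2\xi\eta\Bigl(-\frac{a_1P_v}{\eta}+\frac{c_1Q_u}{\xi}
 +\frac{b_2P_v}{\xi+\eta}\Bigr)
 =2c_1v\,\xi\eta\Bigl(\frac1\xi-\frac2\eta+\frac1{\xi+\eta}\Bigr).
\]
At $\eta=-2\xi$ this equals $2c_1v\eta$. Condition 3 forces $c_1=0$, and we
obtain $F_2$.

\paragraph{Sub-case 2.2. The first branch is active and $Q_u=0$.}
Then $v_t=2c_2vv_x$, and every function of $v$ is conserved. By (\ref{Utri}),
$U=-\frac12v_x+\mathrm{const}\cdot v^2$, so
\[
 U^2+D_x^{-2}D_t^2U\equiv\tfrac14v_x^2+\mathrm{const}\cdot v^4.
\]
Since $D_tv_x^2\equiv2c_2v_x^3$, Condition 2 gives $c_2=0$. This is $F_3$.

\paragraph{Sub-case 2.3. The first branch is active and $Q_u\ne0$.}
Condition 1 gives $A=B=C=0$. If $b_1\ne0$, then $A=B=0$ imply $a_2=b_2=0$,
which is excluded. So $b_1=0$ and $b_2=\frac12$, and the remaining equations
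are $a_2c_1=0$ and $c_1(3-a_2)=0$. Hence $c_1=0$ and
\[
 P=a_1u^2,\quad Q=a_2u^2+uv,\qquad L_1=\pa^2+2a_1u\pa,\quad L_2=u\pa.
\]
For $a_2=0$ this is $F_2$. We show that $a_2\ne0$ is impossible.

Let $N=\ord G_1$ and $M=\ord G_2$. From (\ref{gi}),
\[
 G_1=g\pa^N+(Nga_1u+\gamma)\pa^{N-1}+\dots,\qquad g=g(t)\ne0,\quad
 \gamma=\gamma(x,t).
\]
If $M$ is large, the leading coefficient $h\ne0$ of $G_2$ satisfies
\begin{equation}\label{h}
 D_th-uD_xh+Mu_xh=0.
\end{equation}
Apply Condition 3 to $(1,1,2)$ at $\eta=i\xi$. The leading term of $Z_2$ is
$2a_2\xi\eta/(\xi^2+\eta^2)$, which has a pole there. This excludes $M>N$. If
$M=N$, regularity requires $h(1+i)^N=g(1+i^N)$. Then $h$ depends on $t$ only,
contrary to (\ref{h}). So $M<N$, and regularity requires $i^N=-1$.

Let $h$ now denote the coefficient of $\pa^{N-1}$ in $G_2$. The leading
coefficients of $Z_2$, $L_1$ and $G_1$ are annihilated by $D_x$. Hence, in the
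two highest degrees, all compositions reduce to products of symbols:
\[
 R=Z_2\bigl[h(\xi+\eta)^{N-1}-G_1(\xi)-G_1(\eta)\bigr],\qquad
 \Delta Z_2=\Gamma_2,
\]
where $\Delta=\xi^2+\eta^2+(2a_1-1)u(\xi+\eta)$. Thus $\Gamma_2$ times the
bracket equals $\Delta R$ in the two highest degrees, and all these terms are
regular at $\eta=i\xi$.

Substitute $\eta=i\xi+\eta_0$ with $i\eta_0=\frac12(1-2a_1)(1+i)u$. Then
$\Delta=O(1)$ and $R=O(\xi^N)$ as $\xi\to\infty$, while
$\Gamma_2\sim2ia_2\xi^2$. So the bracket is $O(\xi^{N-2})$. Using $i^{N-1}=i$,
its coefficient of $\xi^{N-1}$ gives
\[
 h(1+i)^{N-1}=Ngi\eta_0+(1+i)(Nga_1u+\gamma)=(1+i)\bigl(\tfrac12Ngu+\gamma\bigr).
\]
Hence $M=N-1$ and $h$ is a non-constant affine function of $u$. Then $D_th$
contains $u_{xx}$ and the other terms of (\ref{h}) do not, a contradiction.

\subsection*{Case 3. A double non-zero eigenvalue}

Now $\mu_2=-\mu_1^2/8\ne0$, and the eigenvalue is $\kappa=-\mu_1/2$. Put
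$q=\sigma$, $p=-\theta/\kappa-\sigma$, $u=p_x$, $v=q_x$, and divide $D_t$ by
$\kappa$. Up to a multiple of $V$ in the first equation,
\[
 p_t=p_{xx}+P(u,v),\qquad q_t=q_{xx}+p_{xx}+v^2+uv,
\]
where $P$ is a quadratic form. For any function $f(u,v)$, the part of $D_tf$
that is quadratic in $u_x,v_x$ after integration by parts is
\[
 -(f_{uu}+f_{uv})u_x^2-(2f_{uv}+f_{vv})u_xv_x-f_{vv}v_x^2.
\]
So a non-zero multiple $c(t)f(u,v)$ can be conserved only if $f$ is affine.

\paragraph{Sub-case 3.1. $P_v\ne0$.}
The transformation by $\diag(1,\pa^{1/2})$ turns $L$ into
\[
 \pa^2+\begin{pmatrix}0&P_v\\1&0\end{pmatrix}\pa^{3/2}+O(\pa).
\]
After diagonalizing this matrix, section \ref{s21} applies with $d=3/2$ and
$L_{1,2}=\pa^2\pm\sqrt{P_v}\,\pa^{3/2}+\dots$ For an active branch write
$\Lambda=g\pa+h\pa^{1/2}+\dots$ The two highest terms of its equation give
$g=g(t)$ and $h=\pm\frac12g\sqrt{P_v}+h_0(t)$. Then
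$\res\Lambda^{-1/2}=-\frac12g^{-3/2}h$ is conserved. This is impossible, as
$\sqrt{P_v}$ is not affine.

\paragraph{Sub-case 3.2. $P=au^2$.}
The transformation by $\diag(e^{-ap},e^{-q-p/2})$ gives
\[
 \tilde L=\begin{pmatrix}\pa^2+U_1&0\\ H&\pa^2+U_2\end{pmatrix},\qquad
 H=e^{q+(1/2-a)p}\pa^2+\dots,
\]
where $U_1$ depends only on $(x,t)$, and $U_2=u_x+\frac14(2a-1)u^2$ up to a
function of $(x,t)$. Suppose $a\ne\frac12$. We examine the entries of
$D_tX\simeq[\tilde L,X]$ in turn.

First,
\[
 D_tX_{12}\simeq(\pa^2+U_1)X_{12}-X_{12}(\pa^2+U_2).
\]
If $X_{12}$ had high order and leading coefficient $x_0$, the two highest terms
would give $D_xx_0=0$ and $x_0U_2\equiv0$, which is false. So $X_{12}$ has
bounded order. Then $X_{jj}$ satisfies (\ref{gi}) with $L_j=\pa^2+U_j$. Since
$u^2$ is not conserved, the computation of $\res\Lambda$ in section \ref{s22}
shows that $X_{22}$ has bounded order.

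Consequently $N=\max(\ord X_{21},\,\ord X_{11}+2)$ tends to infinity, and
\[
 D_tX_{21}\simeq(\pa^2+U_2)X_{21}-X_{21}(\pa^2+U_1)+HX_{11}.
\]
Write $X_{21}=x_0\pa^N+\dots$ and $X_{11}=y_0\pa^{N-2}+\dots$ The highest terms
of the equations for $X_{21}$ and $X_{11}$ give $D_xx_0=D_xy_0=0$. The
coefficient of $\pa^N$ above then gives
\[
 x_0U_2+y_0e^{q+(1/2-a)p}\equiv0.
\]
The variational derivative with respect to $q$ yields $y_0=0$, and then
$x_0=0$. This contradicts the choice of $N$. Hence $a=\frac12$, which in the
original variables is $F_4$.

\subsection*{Case 4. Both eigenvalues vanish}

Now $\mu_1=\mu_2=0$. Suppose that $f=-\mu_4\theta_x-4\mu_5\sigma_x$ is not
identically zero. In the variables $(\sigma,\theta)$, the transformation by
$\diag(\pa^{1/2},1)$ turns $L$ into
\[
 \begin{pmatrix}0&-1\\f&0\end{pmatrix}\pa^{3/2}+O(\pa).
\]
Section \ref{s21} applies with $L_{1,2}=\pm\sqrt{-f}\,\pa^{3/2}+\dots$ For an
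active branch, the highest term of the equation for $\Lambda=g\pa+\dots$ gives
$g=c(t)f^{1/3}$. Hence $\res\Lambda^{-1}=c(t)^{-1}f^{-1/3}$ is conserved. We
have
\[
 D_tf^{-1/3}\equiv\tfrac49f^{-7/3}f_x\,(\mu_4\theta_t+4\mu_5\sigma_t).
\]
If $\mu_5\ne0$, the right-hand side contains a non-zero multiple of
$f^{-7/3}f_x\theta_{xx}$, which is quadratic in $w_{xx}$. If $\mu_5=0$, the only
term involving $\sigma$ is a non-zero multiple of
$\theta_x^{-4/3}\theta_{xx}\sigma_x$, whose variational derivative with respect
to $\sigma$ does not vanish. In neither case can these terms be cancelled by
the derivative of $c(t)$. So $\mu_4=\mu_5=0$, which is $F_1$.

\medskip
The four cases exhaust the DG-family and leave only $F_0,\dots,F_6$. This
proves part (a) of the Theorem.

\section{Integration of DG-equations}\label{s4}

Symmetries are constructed for $V=0$. A symmetry may be taken complex, since
its real and imaginary parts in the variables $(\sigma,\theta)$ are again
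symmetries.

\subsection{The families $F_0$, $F_1$ and $F_2$}

For $F_0$, formula (\ref{lin}) shows that $e^p$ satisfies a linear equation
with constant coefficients. In the variables $(p,q)$, the vector
$(e^{-p}D_x^Ne^p,0)$ is therefore a symmetry for every $N$.

The general solutions of $F_1$ and $F_2$ are given in \cite{NZ}. In both
families the equation for $\theta$ does not contain $\sigma$. Hence $G=(I,0)$
is a symmetry whenever $(D_t+\theta_xD_x)I=0$. This holds for
\[
 I_0=(1-\mu_3)\sigma+\ln|\theta_x|\quad(F_1),\qquad
 I_0=\theta-\mu_1\sigma\quad(F_2).
\]
The operator $e^{-\sigma}D_x$ commutes with $D_t+\theta_xD_x$. Thus
$I_N=(e^{-\sigma}D_x)^NI_0$ gives symmetries of arbitrarily high order.

\subsection{Integration of the family $F_3$}

Here $\theta_t=\mu_1\sigma_t-2\mu_0V$. With $\omega=\theta-\mu_1\sigma$ the
system becomes
\[
 \omega_t=-2\mu_0V,\qquad \rho_t=\mathcal H\rho:=-\mu_1\rho_{xx}-(\omega_x\rho)_x.
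\]
The general solution is therefore
\[
 \psi=\rho^{(1+i\mu_1)/2}e^{i\omega/2},\qquad
 \omega=\omega_0(x)-2\mu_0\int_0^tV(x,\tau)\,d\tau,
\]
where $\omega_0$ is arbitrary and $\rho>0$ solves a linear Fokker--Planck
equation. For $V=0$ the operator $\mathcal H$ does not depend on time, so
$(\mathcal H^N\rho,0)$ is a symmetry in the variables $(\rho,\omega)$.

\subsection{Integration of the family $F_4$}\label{s43}

Put $\Sigma=\sigma_{xx}-\frac12\sigma_x^2$. Let $\kappa\ne0$ and
$\mathcal U(x,t)$ be arbitrary, and consider
\begin{equation}\label{sch}
 \sigma_t=-\theta_{xx}-\sigma_x\theta_x,\qquad
 \theta_t=2\kappa\theta_{xx}+\kappa^2\Sigma-\tfrac12\theta_x^2-2\kappa\,\mathcal U.
\end{equation}
The first equation says that there is a function $m$ with $m_x=\rho$ and
$m_t=-\theta_xm_x$. Given this, the second equation is equivalent to
\[
 p_t=\kappa\bigl(p_{xx}+\tfrac12p_x^2\bigr)+2\,\mathcal U,\qquad
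 p=-\theta/\kappa-\sigma,
\]
and the equation for $m$ reads $m_t=\kappa(m_{xx}+p_xm_x)$. These two equations
say exactly that $\phi=e^{p/2}$ and $\chi=m\phi$ both solve
\begin{equation}\label{heat}
 y_t=\kappa y_{xx}+\mathcal Uy.
\end{equation}
The quotient substitution used here is a familiar one for coupled Burgers
systems, cf.\ \cite{TT}. The Wronskian $W=\phi\chi_x-\chi\phi_x$ equals
$\rho\phi^2=e^{-\theta/\kappa}$.

The family $F_4$ is (\ref{sch}) with $\kappa=-\mu_1/2$ and
$\mathcal U=\mu_0V/\kappa$. For every potential its general solution is
therefore
\begin{equation}\label{gen4}
 \psi=\phi^{-1}\,W^{(1-i\kappa)/2},
\end{equation}
where $\phi,\chi$ are any two solutions of (\ref{heat}) with $\phi>0$ and
$W>0$.

For $V=0$, the symmetry $(D_x^N\phi,D_x^N\chi)$ of the linear equations induces
in the variables $(p,\rho)$ the symmetry
\[
 \Bigl(\frac{2D_x^N\phi}{\phi},\;
 D_x\sum_{k=1}^N\binom Nk\frac{D_x^{N-k}\phi}{\phi}\,D_x^{k-1}\rho\Bigr).
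\]
It is local, since $m$ itself does not occur, and it has order $N$.

\subsection{Lax pairs for the families $F_5$ and $F_6$}\label{s44}

Let $V=0$ and $\beta=-2\mu_2$. The equations for the phase are
\[
 F_5:\ \theta_t=\beta\Sigma-\tfrac32\theta_x^2,\qquad
 F_6:\ \theta_t=\beta\Sigma+\tfrac12\theta_x^2.
\]
Here $\Sigma$ is the Schwarzian derivative of $m$. Equations of this form are
known from singular manifold analysis; see \cite{Wei} for the Boussinesq case.

For $F_5$ consider the energy dependent problem of Kaup type \cite{Kau}
\[
 y_{xx}=\Omega y,\quad y_t=-(\theta_x+z)y_x+\tfrac12\theta_{xx}y,\qquad
 \Omega=-\frac\Sigma2+\frac{2z\theta_x-z^2}{4\beta}.
\]
Its compatibility condition is
$\Omega_t+(\theta_x+z)\Omega_x+2\theta_{xx}\Omega=\frac12\theta_{xxxx}$. The
terms in $z^2$ cancel. The terms in $z$ give the $x$-derivative of the equation
for $\theta$. The remaining terms give
$\Sigma_t+\theta_x\Sigma_x+2\theta_{xx}\Sigma+\theta_{xxxx}=0$, which follows
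from the equation for $\sigma$.

For $F_6$ let $\kappa^2=3\beta$, and put
$f_{1,2}=-\frac12(\theta_x/\kappa\pm\sigma_x)$, $f_3=\theta_x/\kappa$. Then
\begin{equation}\label{L3}
 \mathcal L=(\pa-f_3)(\pa-f_2)(\pa-f_1)=\pa^3+\frac{3\,\mathcal U}{2\kappa}\pa+u_0,
 \qquad
 \mathcal U=\theta_{xx}+\frac\kappa3\Sigma-\frac{\theta_x^2}{2\kappa}.
\end{equation}
With this $\mathcal U$, system (\ref{sch}) is exactly $F_6$. The functions
$\phi,\chi$ of section \ref{s43} solve (\ref{heat}). They also lie in the
kernel of $\mathcal L$, because $f_1=\phi_x/\phi$ and $f_1+f_2=W_x/W$. So the
operator $\mathcal L_t-[\kappa\pa^2+\mathcal U,\mathcal L]$ annihilates both.
It has order at most one, and $W\ne0$. Hence
\[
 \mathcal L_t=[\kappa\pa^2+\mathcal U,\mathcal L].
\]

It remains to exhibit the symmetries. By (\ref{levi}) and (\ref{bous}), the
functions $u,v$ satisfy
\begin{align*}
 F_5:&\quad u_t=u_{xx}+(u^2-2uv)_x,&v_t&=-v_{xx}+(2uv-v^2)_x,\\
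 F_6:&\quad u_t=u_{xx}-(v^2)_x,&v_t&=-v_{xx}+(u^2)_x.
\end{align*}
These are the Levi system \cite{Lev} and the modified Boussinesq system
\cite{FG}. We quote the classical fact that each of them has polynomial
conserved densities $h(u,v,u_x,v_x,\dots)$ whose variational derivatives have
arbitrarily high order \cite{MSY,MSS}.

Since $P_u=Q_v$, both systems have the Hamiltonian form
$u_t=D_x(\delta H/\delta v)$, $v_t=D_x(\delta H/\delta u)$. The gradient of a
conserved density solves the adjoint linearized equation. For this Hamiltonian
form, that equation says precisely that
$G=(\delta h/\delta v,\delta h/\delta u)$ is a symmetry of (\ref{pq}). This
completes the proof of part (b).

\section{Explicit solutions}\label{s5}

We give two classes of solutions of the free equations that are smooth, nowhere
vanishing and square integrable.

\subsection{Explicit solutions of the family $F_4$}

Let $\mu_1<0$, so that $\kappa>0$. Take smooth initial data with
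$|\sigma_0|+|\theta_0|=o(x^2)$ as $|x|\to\infty$ and $\int e^{\sigma_0}dx=1$.
Put
\[
 \phi_0=e^{-(\theta_0/\kappa+\sigma_0)/2},\qquad
 m_0(x)=\int_{-\infty}^xe^{\sigma_0(y)}dy,
\]
and let $\phi,\chi$ be the convolutions of $\phi_0$ and $m_0\phi_0$ with the
heat kernel. Then $m=\chi/\phi$ is the mean of $m_0(y)$ for the probability
measure proportional to
\[
 \exp\Bigl\{\frac{2xy-y^2}{4\kappa t}\Bigr\}\phi_0(y)\,dy.
\]
Hence $2\kappa t\,m_x$ is the covariance of the increasing functions $y$ and
$m_0(y)$, and $W=\phi^2m_x>0$. As $x\to\pm\infty$ the measure escapes to
$\pm\infty$, so $m$ tends to $1$ and $0$, respectively. Thus (\ref{gen4})
solves the initial value problem for all $t>0$, and $\int|\psi|^2dx=1$.

\subsection{Explicit solutions of the family $F_6$}

Let $\mu_2<0$, the sign that occurs in the linear Schr\"odinger equation. Then
$\kappa=\sqrt{-6\mu_2}$ is real. For $|z|<2$ the equation $k^3-3k=z$ has real
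roots $r_1<r_2<r_3$. Choose distinct $z_0,\dots,z_n\in(-2,2)$ and put
\[
 (k_j,l_j)=\bigl(r_1(z_j),r_2(z_j)\bigr)\ \text{ if }z_j\ge z_0,\qquad
 (k_j,l_j)=\bigl(r_2(z_j),r_3(z_j)\bigr)\ \text{ if }z_j<z_0.
\]
Since $r_1,r_3$ increase and $r_2$ decreases with $z$, the intervals
$[k_j,l_j]$ are pairwise nested or disjoint. Moreover $k_0$ and $l_0$ lie
outside those with $j\ge1$. With arbitrary real $d_j$ define
\begin{gather*}
 \eta_j=(l_j-k_j)\bigl(x+\kappa(k_j+l_j)t\bigr)+d_j,\qquad
 A_{ij}=\frac{(k_i-k_j)(l_i-l_j)}{(k_i-l_j)(l_i-k_j)}>0,\\
 \tau=\sum_{I\subset\{1,\dots,n\}}\;\prod_{j\in I}e^{\eta_j}
 \prod_{i<j\in I}A_{ij}.
\end{gather*}
Let $\tau_1$, $\tau_2$ and $\tau_{12}$ arise from $\tau$ by multiplying each
$e^{\eta_j}$ by $(k_0-l_j)/(k_0-k_j)$, by $(l_0-l_j)/(l_0-k_j)$ and by both
factors, respectively. All these factors are positive. With
$e_k=\exp\{kx+\kappa(k^2-2)t\}$, we claim that
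\begin{equation}\label{sol}
 \psi=\frac{\tau}{e_{k_0}\tau_1+e_{l_0}\tau_2}
 \Bigl[(l_0-k_0)\,e_{k_0}e_{l_0}\frac{\tau_{12}}{\tau}\Bigr]^{(1-i\kappa)/2}
\end{equation}
solves $F_6$.

The functions $y_j=e_{k_j}+C_je_{l_j}$, $1\le j\le n$, are eigenfunctions of
$\pa^3-3\pa$ and solve (\ref{heat}) with $\mathcal U=-2\kappa$. By the
Darboux--Crum theorem \cite{MS}, the operator
$\mathcal Dy=\Wr(y_1,\dots,y_n,y)/\Wr(y_1,\dots,y_n)$ maps such functions to
solutions of (\ref{heat}) with
$\mathcal U=-2\kappa+2\kappa\,\pa_x^2\ln|\Wr(y_1,\dots,y_n)|$. The images are
eigenfunctions, with the same eigenvalue, of an operator
$\pa^3+(3\,\mathcal U/2\kappa)\pa+u_0$.

Expand the Wronskians in Vandermonde determinants. For a suitable choice of the
$C_j$, constant multiples of $\mathcal De_{k_0}$ and $\mathcal De_{l_0}$ are
$e_{k_0}\tau_1/\tau$ and $e_{l_0}\tau_2/\tau$. Take $\phi$ to be their sum and
$\chi$ the second of them. Jacobi's identity for Wronskians shows that $W$ is
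the bracket in (\ref{sol}), so $\phi>0$ and $W>0$. By section \ref{s43},
(\ref{sol}) solves (\ref{sch}). Since $\phi$ and $\chi$ have the same
eigenvalue $z_0$, the third-order operator minus $z_0$ factorizes as in
(\ref{L3}). Hence $\mathcal U$ is given by (\ref{L3}), and the claim follows.

The ratio $\tau_1/\tau_2$ lies between two positive constants. Therefore
$m=\chi/\phi$ increases from $0$ to $1$, and $\int|\psi|^2dx=1$ at all times.
For $n=0$, formula (\ref{sol}) is a solitary wave with a $\operatorname{sech}$
profile. In general it describes the interaction of this wave with $n$ solitons
of the Boussinesq equation.

\section{Conclusion}

The symmetry integrable DG-equations in 1+1 dimensions are exactly
$F_0,\dots,F_6$. Exceptional Lie symmetry is thus sufficient for their
integrability, as shown in \cite{NZ}, but it is not necessary. The four further
families include a Galilei invariant one that is linearizable for every
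potential, and two soliton equations. Every other choice of the parameters is
excluded, even if a potential and non-polynomial symmetries are allowed.

We have not determined the potentials for which $F_5$ and $F_6$ keep their
higher symmetries, and the Theorem concerns one spatial dimension only. The
linearization of $F_3$ holds in any dimension, whereas those constructions in
sections \ref{s43} and \ref{s44} that use the function $m$ are one-dimensional.

\begin{thebibliography}{99}
\bibitem{DG} H.-D.~Doebner and G.A.~Goldin, Phys. Lett. A {\bf162} (1992) 397;
J. Phys. A {\bf27} (1994) 1771.
\bibitem{Nat} P.~Nattermann, Symmetry, local linearization, and gauge
classification of the Doebner--Goldin equation, Rep. Math. Phys. {\bf36} (1995)
387; quant-ph/9506037.
\bibitem{NZ} P.~Nattermann and R.~Zhdanov, On integrable Doebner--Goldin
equations, solv-int/9510001.
\bibitem{AS} G.~Auberson and P.C.~Sabatier, On a class of homogeneous nonlinear
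Schr\"odinger equations, J. Math. Phys. {\bf35} (1994) 4028.
\bibitem{MSY} A.V.~Mikhailov, A.B.~Shabat and R.I.~Yamilov, The symmetry
approach to the classification of nonlinear equations. Complete lists of
integrable systems, Russ. Math. Surv. {\bf42}:4 (1987) 1.
\bibitem{SoW} V.V.~Sokolov and T.~Wolf, A symmetry test for quasilinear coupled
systems, Inverse Problems {\bf15} (1999) L5.
\bibitem{SaW} J.A.~Sanders and J.P.~Wang, On the integrability of systems of
second order evolution equations with two components, J. Differential Equations
{\bf203} (2004) 1.
\bibitem{Fou} M.V.~Foursov, On integrable coupled Burgers-type equations, Phys.
Lett. A {\bf272} (2000) 57.
\bibitem{TT} D.~Talati and R.~Turhan, Two-component integrable generalizations
of Burgers equations with nondiagonal linearity, arXiv:1507.06005.
\bibitem{MSS} A.V.~Mikhailov, A.B.~Shabat and V.V.~Sokolov, The symmetry
approach to classification of integrable equations, in \emph{What is
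Integrability?}, Springer, 1991, p.~115.
\bibitem{HS} R.~Hern\'andez Heredero and V.~Sokolov, Integrability conditions
for Boussinesq type systems, arXiv:2406.19919.
\bibitem{ZS} V.E.~Zakharov and E.I.~Schulman, Physica D {\bf1} (1980) 192.
\bibitem{Wei} J.~Weiss, J. Math. Phys. {\bf26} (1985) 258.
\bibitem{Kau} D.J.~Kaup, Prog. Theor. Phys. {\bf54} (1975) 396.
\bibitem{Lev} D.~Levi, J. Phys. A {\bf14} (1981) 1083.
\bibitem{FG} A.P.~Fordy and J.~Gibbons, J. Math. Phys. {\bf22} (1981) 1170.
\bibitem{MS} V.B.~Matveev and M.A.~Salle, \emph{Darboux Transformations and
Solitons}, Springer, 1991.
\end{thebibliography}
\end{document}
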